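\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Bin}{\mathrm{Binom}}
\newcommand{\sa}{s_\mathrm{a}}
\newcommand{\su}{s_\mathrm{u}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\AttrRich}{\textsc{AttrRich}}
\newcommand{\AttrSparse}{\textsc{AttrSparse}}

\title{A Short Proof of the Feasible Region of Efficient Algorithms for Attributed Graph Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Attributed graph alignment asks for the hidden correspondence between the users of two correlated graphs whose attribute vertices are publicly labeled. Wang, Zhang, Wang and Wang found two regions of parameters in which it can be solved exactly in polynomial time. We give a short, self-contained proof of their result. The attribute-rich region follows from one tail estimate and Markov's inequality. In the attribute-sparse region, the original proof quotes a theorem of Mossel and Xu on seeded alignment. We change the seeded subroutine and prove its guarantee directly, using nothing beyond first moments and binomial tail bounds. We also show that the original statement for the sparse region fails in a corner with more than $\exp(n^{1/8})$ attributes, and we repair it by a condition whose exponent is sharp for that algorithm.
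\end{abstract}

\section{Introduction}
In graph alignment one observes two noisy copies of a network, one of them with its vertex labels erased, and tries to restore the labels. The usual motivation is the de-anonymization of social networks~\cite{PG}. In the \emph{attributed} version, introduced in~\cite{ZWWW}, users are also linked to publicly labeled attributes, such as employers or rated films.

Suppose there are $n$ users, and a user keeps on average $\lambda$ attribute neighbors and $\mu$ user neighbors in both copies. With unlimited computation, the threshold for exact alignment is at $\lambda+\mu\approx\log n$; see~\cite{ZWWW}, and~\cite{CK} for $\lambda=0$. Without attributes, the polynomial-time algorithm of~\cite{MWXY} also needs the edge correlation to exceed a fixed constant. Wang, Zhang, Wang and Wang~\cite{WZWW} proved that a little attribute information makes any constant correlation sufficient. Their algorithm \AttrRich{} treats $\lambda=\Omega(\log n)$, and their algorithm \AttrSparse{} treats $\lambda=o(\log n)$. Each first identifies some users, the \emph{anchors}, from their attributes. It then identifies the others from their position relative to the anchors, as in seeded alignment~\cite{YG,KL,MX}.

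The proof in~\cite{WZWW} has eleven lemmas. Its hardest case, in which both the attributes and the user graph are sparse, is delegated to~\cite[Theorem 3]{MX}. That theorem in turn rests on the exploration of overlapping large neighborhoods and on concentration of multivariate polynomials. In this paper we prove both feasible regions from scratch.
\begin{itemize}
\item For \AttrRich{}, it is enough to bound the \emph{expected} number of users who are not anchors. Multiplying by the error probability of the second step gives roughly $ne^{-\lambda}e^{-\mu}$, which explains the condition on $\lambda+\mu$.
\item For the hardest case, we identify a user by $15$ disjoint paths to anchors. The paths are found inside fixed disjoint sets of users, chosen before any user-user edge is revealed. Disjointness is then automatic, and the same calculation shows that the users without such paths are far apart.
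\end{itemize}
The disjoint-path rule is due to Mossel and Xu~\cite[Algorithm 1]{MX}; our contribution is the short analysis. Section~\ref{sec:discussion} gives detailed credit. It also explains the two ways in which Theorem~\ref{thm:sparse} differs from its counterpart in~\cite{WZWW}: the change of subroutine, and one added condition without which the original statement is false.

\section{Model}
We work in the attributed Erd\H{o}s--R\'enyi pair model $\mathcal{G}(n,p,\su;m,q,\sa)$ of~\cite{ZWWW,WZWW}, always with $p,q=o(1)$ and $\su,\sa=\Theta(1)$.

\emph{\textbf{Base graph generation.}} The graph $G$ has $n$ users and $m$ attributes. Each pair of users is an edge with probability $p$, and each user-attribute pair is an edge with probability $q$, all independently.

\emph{\textbf{Edge subsampling.}} Given $G$, the graphs $G_1$ and $G_2$ are independent random subgraphs. Each retains user-user edges with probability $\su$ and user-attribute edges with probability $\sa$, independently over edges.

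\emph{\textbf{Anonymization and exact alignment.}} Relabeling the users of $G_2$ by a uniformly random permutation $\Pi^*$ gives $G_2'$. An algorithm achieves exact alignment with high probability (w.h.p.) if, given $(G_1,G_2')$, it outputs $\Pi^*$ with probability $1-o(1)$. By symmetry, the analysis takes $\Pi^*$ to be the identity.

\emph{\textbf{Other notation.}} Logarithms are natural, and $n$ is assumed large. Put
\[
\lambda\triangleq mq\sa^2,\qquad \mu\triangleq np\su^2,\qquad d\triangleq np .
\]
Let $C_{ij}$ count the attributes adjacent to user $i$ in $G_1$ and to user $j$ in $G_2'$. The variables $C_{ii}\sim\Bin(m,q\sa^2)$ are independent with mean $\lambda$. For $i\ne j$, the variable $C_{ij}\sim\Bin(m,q^2\sa^2)$ has mean $q\lambda$. Let $H$ be the graph of user-user edges present in both $G_1$ and $G_2$. It is an Erd\H{o}s--R\'enyi graph with edge probability $\mu/n$.

\section{Main results}
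The following are Theorems 1 and 2 of~\cite{WZWW}, the second with the amendments mentioned above.

\begin{theorem}\label{thm:rich}
Suppose that, for some constant $\epsilon>0$,
\begin{equation}\label{eq:rich}
\lambda=\Omega(\log n)\qquad\text{and}\qquad\lambda+\mu\ge(1+\epsilon)\log n .
\end{equation}
Then the polynomial-time Algorithm \AttrRich{} achieves exact alignment w.h.p.
\end{theorem}

\begin{theorem}\label{thm:sparse}
Suppose that, for some constant $\tau>0$,
\begin{equation}\label{eq:sparse}
\lambda=o(\log n),\qquad \mu-\log n\to+\infty,\qquad \lambda\ge\frac{2\log n}{\tau\log(1/q)} .
\end{equation}
Suppose also that, for some constant $\delta\in(0,1/7)$,
\begin{equation}\label{eq:extra}
\lambda\ge n^{-1/7+\delta};
\end{equation}
this follows from~\eqref{eq:sparse} whenever $m\le\exp(n^{1/8})$. Then the polynomial-time Algorithm \AttrSparse{}, with the subroutine of Section~\ref{sec:sub}, achieves exact alignment w.h.p.
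\end{theorem}

\subsection{Algorithm \AttrRich{}}
The algorithm and its parameters are exactly those of~\cite{WZWW}. Fix constants $\Delta_x\ge\max\{1,3\log n/\lambda\}$ and $\Delta_y\ge2$, and set
\[
x=\frac{\Delta_x\lambda}{\log(1/q)},\qquad y=\frac{\Delta_y\,p\su^2}{\log(1/p)} .
\]
\begin{itemize}
\item \textbf{Step 1: Anchors.} Match all pairs in $\cS=\{(i,j):C_{ij}>x\}$, and call the matched users anchors.
\item \textbf{Step 2: Remaining users.} For unmatched users $i$ of $G_1$ and $j$ of $G_2'$, let $W_{ij}$ be the number of $(a,b)\in\cS$ with $ia\in G_1$ and $jb\in G_2'$. Match $i$ to $j$ if $W_{ij}>y|\cS|$.
\end{itemize}
Here and below, an algorithm fails as soon as a user receives two partners, or if a user has none at the end. The running time is $O(n^2m+n^3)$.

\subsection{Algorithm \AttrSparse{}}
Run Step 1 with the threshold $z=(1+\tau)\lambda$ in place of $x$. If $d>n^{1/7}$, finish with Step 2. If $d\le n^{1/7}$, finish with the following subroutine, which is the only part that differs from~\cite{WZWW}.

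\subsection{Seeded alignment in the sparse regime}\label{sec:sub}
The subroutine is a version of~\cite[Algorithm 1]{MX} and uses only user-user edges. Let $\ell=1+\lceil\log n/(7\log d)\rceil$. Since $\log n\le d\le n^{1/7}$,
\begin{equation}\label{eq:ell}
n^{1/7}\le d^{\ell-1}\le n^{2/7},\qquad d^{\ell}\le n^{3/7},\qquad \ell=o(\log n).
\end{equation}
In particular, $c^\ell=n^{o(1)}$ for any $c=\Theta(1)$. A \emph{spider} is a tree formed by $15$ paths of exactly $\ell$ edges each, its \emph{legs}. The legs start at a common \emph{center}, are otherwise vertex-disjoint, and end at anchors, called its \emph{feet}.
\begin{itemize}
\item \textbf{Match centers.} Let $\cM$ consist of the pairs $(i,j)$ such that $i$ is the center of a spider in $G_1$, $j$ is the center of a spider in $G_2'$, and the two sets of feet correspond under $\cS$. Start a new matching with the pairs of $\cM$.
\item \textbf{Match the rest.} For $i$ and $j$ not covered by $\cM$, match $i$ to $j$ if some $(a,b)\in\cM$ has $ia\in G_1$ and $jb\in G_2'$.
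\end{itemize}

\begin{remark}[Complexity]
The subroutine first declares failure if some degree exceeds $3d$. By Markov's inequality applied to $3^{\deg}$, this has probability at most $ne^{2d}3^{-3d}=o(1)$. Otherwise each graph has at most $n(3d)^{15\ell}\le n^{52/7+o(1)}$ spiders. Listing them and sorting by feet takes time $O(n^8)$. Remark~\ref{rmk:fast} lowers this to $O(n^4)$.
\end{remark}

\section{Discussion}\label{sec:discussion}
\subsection{Comparison to existing proofs}
From~\cite{WZWW} we keep the two-step scheme, its thresholds, and the use of independence between the two kinds of edges. We do not need the expansions of Kullback--Leibler divergences or the tail analysis of the number of anchors in the rich regime.

From Mossel and Xu~\cite{MX} we take the two matching rules of Section~\ref{sec:sub} and the plan of excluding two spiders with the same feet by a subgraph count. Lemma~\ref{lem:sound} is a brief rendering of that plan, and we claim no novelty for it. Setting vertices aside to gain independence also appears in their analysis of their Algorithm 3. Their analysis of the path rule separates users by a growing degree threshold and controls the growth of their neighborhoods. Lemmas~\ref{lem:far} and~\ref{lem:layers} replace that part. Their theorems cover a wider range of seed numbers and densities than we need.

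The unmodified \AttrSparse{} calls~\cite[Algorithm 3]{MX}. By~\cite[Theorem 3]{MX}, that algorithm succeeds w.h.p.\ if $d\le n^{1/7}$, $\mu-\log n\to+\infty$, and users are seeds independently with probability at least $n^{-4/7}$. The proof of Lemma~\ref{lem:anchors} supplies such seeds. Quoting that theorem, as~\cite{WZWW} does, therefore gives Theorem~\ref{thm:sparse} for the unmodified algorithm too. Our proofs do not use it.

Among later papers, \cite{WWW} handles vanishing correlation by subgraph counting, but it requires $m=n^{\Theta(1)}$ and does not contain the theorems above. Common-neighbor scores are analyzed in~\cite{FN} when almost all users are seeds. A Gaussian model with attributes is studied in~\cite{HTY}.

\subsection{The added condition}
Condition~\eqref{eq:extra} only concerns enormous attribute sets. Indeed, $1/q\le m/\lambda$ and $\lambda\log(1/\lambda)\le1$, so~\eqref{eq:sparse} gives $\lambda\log m\ge(2/\tau)\log n-1\ge1$. Hence $\lambda\ge n^{-1/8}$ if $m\le\exp(n^{1/8})$.

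The condition is not stated in~\cite{WZWW}, but a stronger one is used there implicitly. The proof of Lemma 8 of that paper asserts that $\P(C_{ii}\ge z)\ge n^{-1/9}$, whereas $\P(C_{ii}\ge z)\le\P(C_{ii}\ge1)\le\lambda$. Thus Theorem~\ref{thm:sparse} covers all parameters for which that argument is valid.

Moreover, the original statement is false with $\delta=0$. Take
\[
\su=\sa=\tau=1,\qquad p=2n^{-6/7},\qquad q=e^{-n},\qquad m=\lceil n^{-1/7}e^n\rceil .
\]
Then~\eqref{eq:sparse} holds and $n^{-1/7}\le\lambda=(1+o(1))n^{-1/7}$. Since $d>n^{1/7}$, both versions of \AttrSparse{} use Step 2. W.h.p.\ all anchor pairs are correct, by Lemma~\ref{lem:anchors}(a), and there are at most $2n^{6/7}$ of them. Each remaining user independently has no anchor neighbor with probability at least $(1-p)^{2n^{6/7}}\ge e^{-5}$. So w.h.p.\ some user $i$ has $W_{ij}=0$ for all $j$, and the algorithm fails. We make no claim about other algorithms in this corner.

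\section{Proof of Theorem~\ref{thm:rich}}
Let $A$ be the set of users $i$ for which $C_{ii}$ exceeds the threshold of Step 1. Call Step 1 \emph{clean} if $\cS=\{(a,a):a\in A\}$. Both $A$ and $\cS$ depend only on the user-attribute edges, so conditioning on those edges leaves the law of the user-user edges unchanged. We use two lemmas, proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:tail}
Let $\theta=o(1)$ and $L=\log(1/\theta)$, and let $\Delta>0$ be a constant. If $X$ and $Y$ are binomial with means $\nu$ and $\theta\nu$, then
\[
\P(X\le\Delta\nu/L)\le e^{-(1-o(1))\nu},\qquad
\P(Y\ge t)\le e^{-(1-o(1))tL}\quad\text{for all }t\ge\nu/L .
\]
The $o(1)$ terms depend only on $\theta$ and $\Delta$.
\end{lemma}

\begin{lemma}\label{lem:step2}
Condition on user-attribute edges for which Step 1 is clean. Then Step 2 outputs the identity except with probability at most $\xi+\xi^2$, where
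$\xi=(n-|A|)\exp\bigl(-(1-o(1))|A|p\su^2\bigr)$.
\end{lemma}

Apply Lemma~\ref{lem:tail} with $\theta=q$ and $\nu=\lambda$. For $i\ne j$ it gives
$\P(C_{ij}>x)\le e^{-(1-o(1))\Delta_x\lambda}\le n^{-3+o(1)}$,
so Step 1 is clean w.h.p. It also gives $\E[n-|A|]\le ne^{-(1-o(1))\lambda}$. By Markov's inequality, with probability at least $1-1/\lambda$,
\[
n-|A|\le\lambda\, ne^{-(1-o(1))\lambda}=ne^{-(1-o(1))\lambda}=o(n).
\]
On this event $|A|p\su^2=(1-o(1))\mu$, and~\eqref{eq:rich} yields
\[
\xi\le ne^{-(1-o(1))(\lambda+\mu)}\le n^{-\epsilon+o(1)} .
\]
Lemma~\ref{lem:step2} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:sparse}}
We begin with the output of Step 1.

\begin{lemma}\label{lem:anchors}
Assume~\eqref{eq:sparse} and use the threshold $z$. (a) Step 1 is clean w.h.p. (b) If~\eqref{eq:extra} also holds, then $|A|\ge n^{6/7+\delta/2}$ w.h.p.
\end{lemma}

Condition on user-attribute edges for which both conclusions hold. There are two cases.

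\underline{$d>n^{1/7}$.} Here $|A|p\su^2\ge\su^2n^{\delta/2}$, so $\xi=o(1)$ and Lemma~\ref{lem:step2} applies.

\underline{$d\le n^{1/7}$.} In this case, and in Lemmas~\ref{lem:sound}--\ref{lem:layers}, we delete the attributes from all graphs and regard $A$ as fixed. Call a user \emph{bad} if it is the center of no spider in $H$.

\begin{lemma}\label{lem:sound}
W.h.p.\ any two spiders in $G$ with the same set of feet have the same center.
\end{lemma}

\begin{lemma}\label{lem:far}
W.h.p.\ no two distinct bad users are adjacent in $G$ or have a common neighbor in $G$.
\end{lemma}

In addition, $H$ has no isolated vertex w.h.p., because the expected number is $n(1-\mu/n)^{n-1}\le ne^{1-\mu}=o(1)$. Assume these three events.

Since $G_1,G_2\subseteq G$, Lemma~\ref{lem:sound} shows that every pair in $\cM$ is correct. Since $H\subseteq G_1,G_2$, every user not covered by $\cM$ is bad. Let $i$ be such a user, and let $a$ be a neighbor of $i$ in $H$. By Lemma~\ref{lem:far}, $a$ is not bad. Hence $(a,a)\in\cM$, and the last step matches $i$ to itself. If it also matched $i$ to some $j\ne i$, then $i$ and $j$ would be bad users with a common neighbor in $G$, contrary to Lemma~\ref{lem:far}. The output is therefore the identity. \qed

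\section{Proof of Lemmas}\label{sec:lemmas}
The proof of Lemma~\ref{lem:far} needs one technical lemma, which we state first. In the setting of that lemma, put
\[
N=\lfloor(n-3)/75\rfloor,\qquad g=\mu/1000,\qquad k=\lceil0.9Ng^{1-\ell}\rceil .
\]
Then $g\to\infty$ and $g=\Theta(d)$, so~\eqref{eq:ell} gives $n^{5/7-o(1)}\le k\le n^{6/7+o(1)}$. In particular, $|A|\ge75k+3$.

\begin{lemma}\label{lem:layers}
Fix a set $V$ of $N$ users containing at least $k$ anchors. Let $T(V)$ be the set of users joined to an anchor by a path in $H[V]$ with exactly $\ell-1$ edges. Then $\P(|T(V)|<0.9N)\le e^{-\sqrt n}$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:tail}}
A binomial variable $Z$ satisfies $\E w^Z\le e^{(w-1)\E Z}$ for all $w>0$. Markov's inequality, with $w=1/L<1$ and with $w=1/(\theta L)>1$ respectively, gives
\[
\P(X\le\Delta\nu/L)\le L^{\Delta\nu/L}e^{\nu/L-\nu},\qquad
\P(Y\ge t)\le(\theta L)^te^{\nu/L}\le e^{-t(L-1-\log L)} .
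\]
Both claims follow because $L\to\infty$. \qed

\subsection{Proof of Lemma~\ref{lem:step2}}
The claim is trivial if $p=0$. Otherwise put $\nu=|A|p\su^2$, so that $y|\cS|=\Delta_y\nu/\log(1/p)$. For distinct $i,j\notin A$, we have $W_{ii}\sim\Bin(|A|,p\su^2)$ and $W_{ij}\sim\Bin(|A|,p^2\su^2)$. Lemma~\ref{lem:tail} with $\theta=p$, together with $\Delta_y\ge2$, gives
\[
\P(W_{ii}\le y|\cS|)\le e^{-(1-o(1))\nu},\qquad
\P(W_{ij}>y|\cS|)\le e^{-2(1-o(1))\nu}.
\]
Step 2 outputs the identity if none of these events occurs. There are $n-|A|$ events of the first kind and at most $(n-|A|)^2$ of the second. \qed

\subsection{Proof of Lemma~\ref{lem:anchors}}
(a) For $i\ne j$, Lemma~\ref{lem:tail} and~\eqref{eq:sparse} give
\[
\P(C_{ij}>z)\le e^{-(1-o(1))(1+\tau)\lambda\log(1/q)}\le n^{-2-2/\tau+o(1)} .
\]
Take a union bound over the pairs.

(b) Let $t=\lfloor z\rfloor+1$, which is at most $m$ because $q=o(1)$. Users belong to $A$ independently, each with probability
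\[
\rho\ge\binom mt(q\sa^2)^t(1-q\sa^2)^m\ge(\lambda/t)^te^{-2\lambda}.
\]
If $z<1$, then $t=1$ and $\rho\ge e^{-2}\lambda$. If $z\ge1$, then $t\le2(1+\tau)\lambda$, so $\rho\ge e^{-O(\lambda)}=n^{-o(1)}$. In both cases $n\rho\ge e^{-2}n^{6/7+\delta}$, and Chebyshev's inequality gives $|A|\ge n\rho/2$ w.h.p. \qed

\subsection{Proof of Lemma~\ref{lem:sound}}
Let $F$ and $F'$ be spiders with the same feet and different centers. No two feet lie in the same component of the forest $F\cap F'$. Otherwise the two trees would join those feet by the same path, and its midpoint would be the center of both. So $F\cap F'$ has at least $15$ components.

In a forest, the number of vertices minus the number of edges is the number of components. By inclusion-exclusion, this difference is at most $1+1-15=-13$ for $F\cup F'$. Thus $F\cup F'$ contains a graph with $h$ vertices and $h+13\le30\ell$ edges, for some $h$. For each such $h$, the expected number of these subgraphs in $G$ is at most
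\[
\binom nh\binom{\binom h2}{h+13}p^{h+13}
\le\Bigl(\frac{en}{h}\Bigr)^{h}\Bigl(\frac{ehp}{2}\Bigr)^{h+13}
\le(4d)^{30\ell}\Bigl(\frac{30\ell}{n}\Bigr)^{13}
\le n^{90/7-13+o(1)},
\]
by~\eqref{eq:ell}. The sum over $h\le30\ell$ is at most $n^{-1/7+o(1)}$. \qed

\subsection{Proof of Lemma~\ref{lem:far}}
Fix distinct users $u,v,w$. Choose disjoint sets $V_1,\dots,V_{75}$ avoiding them, each with $N$ users and at least $k$ anchors. Reveal the edges inside these sets. By Lemma~\ref{lem:layers}, all the sets $T(V_t)$ have size at least $0.9N$, except with probability $75e^{-\sqrt n}$. Suppose that they do.

Say that a user \emph{misses} $V_t$ if it has no $H$-neighbor in $T(V_t)$. The $150$ events that $u$ or $v$ misses a given set are conditionally independent. As $\mu\ge\log n$, each has probability at most
\[
e^{-0.9N\mu/n}\le n^{-0.9N/n}=O(n^{-0.012}).
\]
If $u$ has $H$-neighbors in $15$ of the sets $T(V_t)$, then it is the center of a spider in $H$, with one leg in each of the corresponding $V_t$. The same holds for $v$. So if both are bad, then each misses at least $60$ sets. The latter event has probability
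\[
O(n^{-0.012\cdot120})+75e^{-\sqrt n}=O(n^{-1.44}),
\]
and it is independent of the edges among $u,v,w$. Summing over pairs with $uv\in G$ and triples with $uw,vw\in G$, the lemma fails with probability at most
\[
(n^2p+n^3p^2)\,O(n^{-1.44})=O(n^{9/7-1.44})=o(1).
\]
\qed

\subsection{Proof of Lemma~\ref{lem:layers}}
Put $\alpha_j=0.9g^{j+1-\ell}$ for $0\le j\le\ell-1$. We build disjoint sets $B_0,\dots,B_{\ell-1}\subseteq V$ with $|B_j|=\lceil\alpha_jN\rceil$, such that $B_0\subseteq A$ and every user of $B_{j+1}$ has an $H$-neighbor in $B_j$. This suffices, since then $B_{\ell-1}\subseteq T(V)$ and $\alpha_{\ell-1}=0.9$.

Let $B_0$ be any $k$ anchors of $V$. Suppose $B_0,\dots,B_j$ have been built, with $j\le\ell-2$. They use $O(N/g)+\ell=o(N)$ users, and the pairs between $B_j$ and the unused users have not been examined. So the unused users have an $H$-neighbor in $B_j$ independently, each with probability at least
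\[
1-e^{-\alpha_jN\mu/n}\ge1-e^{-10\alpha_{j+1}}\ge1.1\,\alpha_{j+1}.
\]
The first inequality uses $\alpha_j\mu=1000\alpha_{j+1}$ and $N\ge n/100$. The second holds on $[0,0.9]$ by concavity.

The number of such users is therefore binomial with mean at least $(1.1-o(1))\alpha_{j+1}N$. Apply the Chernoff bound $\P(Z\le(1-\eta)\E Z)\le e^{-\eta^2\E Z/2}$~\cite[Theorem 2.1]{JLR}. Except with probability $e^{-\Omega(k)}$, there are enough of these users to form $B_{j+1}$. Finally, $\ell e^{-\Omega(k)}\le e^{-\sqrt n}$. \qed

\begin{remark}[A faster implementation]\label{rmk:fast}
The analysis of the subroutine uses only $75k+3=n^{1+o(1)}/d^{\ell-1}$ anchors, so the others may be discarded. The expected number of partial spiders with $j\le15$ legs is then at most $n\bigl((75k+3)d^\ell/n\bigr)^j\le n^{1+j/7+o(1)}$. Build spiders one leg at a time, trying at most $(3d)^\ell\le n^{3/7+o(1)}$ paths for each partial spider with $j\le14$ legs. The expected cost is at most $n^{24/7+o(1)}$. By Markov's inequality, stopping after $O(n^4)$ operations adds $o(1)$ to the error probability. The bound given in~\cite{WZWW} for the original subroutine is $O(n^{37/7})$.
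\end{remark}

\begin{thebibliography}{12}
\bibitem{PG} P.~Pedarsani and M.~Grossglauser, ``On the privacy of anonymized networks,'' in \emph{Proc.\ ACM SIGKDD}, 2011.
\bibitem{ZWWW} N.~Zhang, Z.~Wang, W.~Wang, and L.~Wang, ``Attributed graph alignment,'' arXiv:2102.00665.
\bibitem{CK} D.~Cullina and N.~Kiyavash, ``Exact alignment recovery for correlated Erd\H{o}s--R\'enyi graphs,'' arXiv:1711.06783.
\bibitem{MWXY} C.~Mao, Y.~Wu, J.~Xu, and S.~H. Yu, ``Random graph matching at Otter's threshold via counting chandeliers,'' in \emph{Proc.\ ACM STOC}, 2023.
\bibitem{WZWW} Z.~Wang, N.~Zhang, W.~Wang, and L.~Wang, ``On the feasible region of efficient algorithms for attributed graph alignment,'' \emph{IEEE Trans.\ Inf.\ Theory}, 2024. Numbering follows arXiv:2201.10106.
\bibitem{YG} L.~Yartseva and M.~Grossglauser, ``On the performance of percolation graph matching,'' in \emph{Proc.\ ACM COSN}, 2013.
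\bibitem{KL} N.~Korula and S.~Lattanzi, ``An efficient reconciliation algorithm for social networks,'' \emph{Proc.\ VLDB Endow.}, vol.~7, 2014.
\bibitem{MX} E.~Mossel and J.~Xu, ``Seeded graph matching via large neighborhood statistics,'' \emph{Random Structures \& Algorithms}, vol.~57, no.~3, pp.~570--611, 2020. Numbering follows arXiv:1807.10262.
\bibitem{WWW} Z.~Wang, W.~Wang, and L.~Wang, ``Efficient algorithms for attributed graph alignment with vanishing edge correlation,'' in \emph{Proc.\ COLT}, 2024; arXiv:2308.09210.
\bibitem{FN} N.~Fraiman and M.~Nisenzon, ``Exact recovery for seeded graph matching,'' arXiv:2602.06832.
\bibitem{HTY} D.~Huang, C.~Tian, and P.~Yang, ``Attributed network alignment: Statistical limits and efficient algorithm,'' arXiv:2604.04365.
\bibitem{JLR} S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random Graphs}. Wiley, 2000.
\end{thebibliography}
\end{document}
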